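# A short proof of existence for the Brezis–Nirenberg problem with a logarithmic term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, He, Pan and Zhong proved that the Dirichlet problem for $-\Delta u=u^{2^*-1}+\lambda u+\mu u\log u^2$ has a positive ground state of mountain pass type whenever $N\ge4$, $\lambda\in\mathbb R$ and $\mu>0$. We give a short proof. A pointwise inequality between two radii related by an inversion replaces their dimension-dependent asymptotic expansions. The argument is the same for all $N\ge 4$, and no integral containing a logarithm has to be evaluated.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded smooth domain, and put
$$p=\frac{2N}{N-2},\qquad k=\frac{N-2}{2},\qquad\text{so that } kp=N.$$
For $\lambda,\mu\in\mathbb R$ consider
$$-\Delta u=|u|^{p-2}u+\lambda u+\mu u\log u^2\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$
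Define
$$G(s)=\frac{s^2}{2}\,(\lambda-\mu+\mu\log s^2)\quad(s>0),\qquad G(s)=0\quad(s\le0).$$
Its derivative $g=G'$ equals $\lambda s+\mu s\log s^2$ for $s>0$. On $H^1_0(\Omega)$, with norm $\|u\|^2=\int|\nabla u|^2$, we use the $C^1$ functional
$$I(u)=\frac12\|u\|^2-\frac1p\int u_+^p-\int G(u).$$
Integrals are over $\Omega$ unless indicated. The ground state level and the mountain pass level are
$$c_g=\inf_{\mathcal N}I,\qquad \mathcal N=\{u\ne0: I'(u)u=0\},$$
$$c_M=\inf_{\gamma\in\Gamma}\max_{[0,1]}I\circ\gamma,\qquad \Gamma=\{\gamma\in C([0,1],H^1_0(\Omega)):\gamma(0)=0,\ I(\gamma(1))<0\}.$$

**Theorem 1** (Deng–He–Pan–Zhong [5, Theorem 1.2]). *Let $N\ge4$, $\lambda\in\mathbb R$ and $\mu>0$. Then* (P) *has a solution $u\in H_0^1(\Omega)\cap C^2(\Omega)\cap C(\overline\Omega)$ with $u>0$ in $\Omega$ and $I(u)=c_M=c_g$.*

### Previous work

Let $S$ be the best Sobolev constant and put $c_*=\frac1N S^{N/2}$. Brezis and Nirenberg [4] solved (P) for $N\ge4$, $\mu=0$ and $0<\lambda<\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue. The main step of their method is the inequality $c_M<c_*$. Their results on general perturbations do not cover Theorem 1, because $g(s)/s\to-\infty$ as $s\to0^+$.

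In [5], the inequality $c_M<c_*$ is proved by expanding the energy of a cut-off Aubin–Talenti bubble $U_\varepsilon$, separately for $N\ge5$ and $N=4$, and by controlling the maximizer of $t\mapsto I(tU_\varepsilon)$. For $N=4$, the integral $\int U_\varepsilon^2\log U_\varepsilon^2$ contains two terms of order $\varepsilon^2\log^2\varepsilon$ that cancel, so the next order must be computed. The Palais–Smale condition is then verified using the logarithmic Sobolev inequality, the Brezis–Lieb lemma and a logarithmic version of that lemma.

I know of no simpler proof in the literature. The later treatment of hyperbolic space by Ghosh, Joseph and Karmakar [7, Section 3] relies on the same expansions.

### What is new

The new contribution is the proof of $c_M<c_*$ in Section 2. We take a truncated bubble $v$ of width $\varepsilon$, supported in a small ball of radius $\rho$, and pair each radius $r\in[\varepsilon,\rho]$ with $\varepsilon\rho/r$. Every pair contributes a nonnegative amount to $\int G(tv)$. We can therefore discard the whole annulus $\varepsilon<|x|<\rho$, and a pointwise bound on $|x|\le\varepsilon$ finishes the estimate. This removes the distinction between dimensions, the expansions of $\int v^2$ and $\int v^2\log v^2$, and the analysis of the maximizing $t$.

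The rest of the proof is shortened by standard devices. A weak limit and Fatou's lemma replace the Palais–Smale condition, so neither the logarithmic Sobolev inequality nor any Brezis–Lieb lemma is needed. Positivity follows from Hopf's classical barrier.

Sections 2 and 3 prove Theorem 1. For completeness, Section 4 recovers the results of [5] for $\mu<0$.

### Tools

Besides the Sobolev and Rellich theorems, the proof of Theorem 1 uses three classical facts.

**(A) Sobolev extremals** [2, 11]. Let $W(x)=\varepsilon/(\varepsilon^2+|x|^2)$. The numbers $A=\int_{\mathbb R^N}|\nabla (W^k)|^2$ and $D=\int_{\mathbb R^N}W^N$ do not depend on $\varepsilon>0$, and $A=SD^{2/p}$.

**(B) Mountain pass lemma** [1; 4, Theorem 2.2]. Suppose that $I\ge0$ on a ball centred at $0$, that $I$ has positive infimum on the boundary of this ball, and that $I$ takes a negative value. Then $c_M>0$, and there is a sequence with $I(u_n)\to c_M$ and $I'(u_n)\to0$. (The lemma is usually stated for a fixed endpoint $\gamma(1)$. Take endpoints whose levels tend to $c_M$ and pass to a diagonal sequence.)

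**(C) Regularity** [3; 10, Appendix B]. If $f$ is locally Hölder continuous and $|f(s)|\le C(1+|s|^{p-1})$, then every weak solution $u\in H^1_0(\Omega)$ of $-\Delta u=f(u)$ lies in $C^2(\Omega)\cap C(\overline\Omega)$.

We also use two identities, both immediate from the definitions:
$$G(\theta s)=\theta^2\big(G(s)+\mu s^2\log\theta\big)\qquad(\theta>0,\ s\ge0), \tag{1}$$
$$I(u)-\frac12I'(u)u=\frac1N\int u_+^p+\frac\mu2\int u_+^2. \tag{2}$$

## 2. The energy estimate

**Proposition 2.** *If $N\ge4$, $\lambda\in\mathbb R$ and $\mu>0$, there is a nonzero $v\ge0$ in $H^1_0(\Omega)$ with $\sup_{t\ge0}I(tv)<c_*$.*

*Proof.* The assumption $N\ge4$ means that $k\ge1$ and $p\le4$. Since $\mu>0$, there are $m,M>0$ such that $G\ge-m$ on $\mathbb R$, while $G$ is increasing and $G\ge m$ on $[M,\infty)$.

We may assume $0\in\Omega$, and we write $B_r$ for the ball of radius $r$ about $0$. Fix first $\tau>0$ and then $\rho>0$ so small that
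$$\overline{B_\rho}\subset\Omega,\qquad \tfrac12\tau^2A+m|B_\rho|<c_*,\qquad \tau(4\rho)^{-k}\ge M. \tag{3}$$
For $0<\varepsilon<\rho/4$ define the radial function
$$v=\Big(W-\frac{\varepsilon}{\rho^2}\Big)_+^k=\Big(\frac{\varepsilon}{\varepsilon^2+|x|^2}-\frac{\varepsilon}{\rho^2}\Big)_+^k .$$
It is Lipschitz and vanishes outside $B_\rho$. Since $k\ge1$, we have $|\nabla v|\le|\nabla(W^k)|$ almost everywhere, so $\|v\|^2\le A$. Hence
$$I(tv)\le\tfrac12\tau^2A+m|B_\rho|<c_*\qquad(0\le t\le\tau).$$
From now on $t\ge\tau$. The constants below do not depend on $t$ or $\varepsilon$.

**Step 1: the truncation costs $O(\varepsilon^2)$.** Convexity of $s\mapsto s_+^N$ gives
$$v^p\ge W^N-N\varepsilon\rho^{-2}W^{N-1}\quad\text{on }\mathbb R^N.$$
By scaling, $\int_{\mathbb R^N}W^{N-1}$ is a finite constant times $\varepsilon$. Thus $\int v^p\ge D-C\varepsilon^2$. Maximizing in $t$ and using (A), we get for small $\varepsilon$
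$$\frac{t^2}2\|v\|^2-\frac{t^p}p\int v^p\le\frac1N\left(\frac{A}{(D-C\varepsilon^2)^{2/p}}\right)^{N/2}\le c_*+C'\varepsilon^2. \tag{4}$$

**Step 2: the core gains more than that.** On $B_\varepsilon$ we have $W-\varepsilon/\rho^2\ge1/(4\varepsilon)$, so $tv\ge\tau(4\varepsilon)^{-k}\ge M$. Since $N-2k=2$, there is $c>0$ such that for small $\varepsilon$
$$\int_{B_\varepsilon}G(tv)\ge|B_\varepsilon|\,G\big(\tau(4\varepsilon)^{-k}\big)\ge c\,\varepsilon^2\log\frac1\varepsilon. \tag{5}$$

**Step 3: the annulus can be discarded.** For $\varepsilon\le r\le\sqrt{\varepsilon\rho}$ put
$$R=\frac{\varepsilon\rho}{r},\qquad \theta=\Big(\frac rR\Big)^k,\qquad a=\frac{r^2}{\rho^2}=\frac{\varepsilon^2}{R^2},\qquad b=\frac{R^2}{\rho^2}=\frac{\varepsilon^2}{r^2}.$$
Then $\theta\le1$, $a\le\frac14$ and $a\le b\le1$. Since $r/R=r^2/(\varepsilon\rho)$ and $R/r=R^2/(\varepsilon\rho)$, the definition of $v$ gives
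$$X:=\theta\,tv(r)=\frac t{\rho^{k}}\Big(\frac1{1+b}-a\Big)_+^k,\qquad Y:=\theta^{-1}tv(R)=\frac t{\rho^{k}}\Big(\frac1{1+a}-b\Big)_+^k .$$
We have $X\ge M$ by (3), because $\frac1{1+b}-a\ge\frac14$. We have $X\ge Y\ge 0$, because $\frac1{1+a}-\frac1{1+b}\le b-a$.

In particular $G(X/\theta)\ge0$. Also $(r/R)^N=\theta^p\ge\theta^4$. Therefore, by (1),
$$
\begin{aligned}
\Big(\frac rR\Big)^NG(tv(r))+G(tv(R))&\ge\theta^4G(X/\theta)+G(\theta Y)\\
&=\theta^2\Big[G(X)+G(Y)+\mu(X^2-Y^2)\log\frac1\theta\Big]\ \ge\ 0,
\end{aligned}
$$
where the last step uses $G(X)\ge m$, $G(Y)\ge-m$ and $X\ge Y$.

The map $r\mapsto R$ takes $[\varepsilon,\sqrt{\varepsilon\rho}]$ onto $[\sqrt{\varepsilon\rho},\rho]$ and preserves the measure $dr/r$. Hence
$$\int_{B_\rho\setminus B_\varepsilon}G(tv)=|\mathbb S^{N-1}|\int_\varepsilon^{\sqrt{\varepsilon\rho}}\Big[r^NG(tv(r))+R^NG(tv(R))\Big]\frac{dr}r\ \ge0. \tag{6}$$

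Combining (4), (5) and (6), we obtain for small $\varepsilon$
$$\sup_{t\ge\tau}I(tv)\le c_*+C'\varepsilon^2-c\,\varepsilon^2\log\frac1\varepsilon<c_*. \qquad\blacksquare$$

## 3. Proof of Theorem 1

The next two lemmas hold for all $N\ge3$ and $\lambda,\mu\in\mathbb R$. Put $f(s)=s_+^{p-1}+g(s)$, and note that $f$ satisfies the hypotheses of (C). The first lemma is the nonvanishing argument of [4].

**Lemma 3.** *Let $(u_n)$ be bounded in $H^1_0(\Omega)$, with $I'(u_n)\to0$ and $I(u_n)\to d$, where $d<c_*$ and $d\ne0$. Then a subsequence converges weakly and almost everywhere to a nonzero critical point of $I$.*

*Proof.* Along a subsequence, $u_n\to u$ weakly in $H^1_0$, almost everywhere, and in $L^q$ for $1\le q<p$. Then $f(u_n)\to f(u)$ in $L^1$. Testing with functions in $C_c^\infty(\Omega)$ gives $I'(u)=0$.

Suppose $u=0$. Then $\int u_n^2\to0$. Also $\int g(u_n)u_n\to0$, because $|sg(s)|\le C(|s|+|s|^q)$ for a fixed $q\in(2,p)$. Since $I'(u_n)u_n\to0$, identity (2) gives $\int(u_n)_+^p\to Nd$, and then $\|u_n\|^2\to Nd$. In particular $d>0$. Sobolev's inequality now yields $Nd\ge S(Nd)^{2/p}$. This means $d\ge c_*$, a contradiction. ∎

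The second lemma could be deduced from Vázquez's maximum principle [12], as in [5]. We prove it directly.

**Lemma 4.** *Every nonzero critical point $u$ of $I$ lies in $C^2(\Omega)\cap C(\overline\Omega)$, is positive in $\Omega$, and solves* (P).

*Proof.* Testing with $\min(u,0)$ gives $u\ge0$, so $u$ solves (P). Regularity follows from (C). Put $K=1+|\lambda|+2|\mu|$ and $\beta(s)=Ks\log(1/s)$, with $\beta(0)=0$. Then $\beta$ increases on $[0,1/e]$, and $\Delta u\le-g(u)\le\beta(u)$ wherever $u\le1/e$.

Take any point where $u>0$ as the origin, and let $\overline{B_R}\subset\Omega$. Choose $r\in(0,R)$ and $\eta\in(0,1/e]$ with $u\ge\eta$ on $\overline{B_r}$. For $L$ large, the function $h=\eta e^{-L|x|^2}$ satisfies
$$\Delta h=(4L^2|x|^2-2NL)\,h>K\Big(L|x|^2+\log\frac1\eta\Big)h=\beta(h)\qquad(r\le|x|\le R).$$
The function $u-h+\eta e^{-LR^2}$ is nonnegative on the boundary of this annulus. At a negative interior minimum we would have $u<h$, hence $\Delta u\le\beta(u)\le\beta(h)<\Delta h$, which is impossible at a minimum. So $u\ge h-\eta e^{-LR^2}$ on the annulus, and $u>0$ in $B_R$.

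Thus the open set $\{u>0\}$ contains, with each of its points $x$, the open ball of radius $\operatorname{dist}(x,\partial\Omega)$ about $x$. It is therefore also closed in $\Omega$, and so equals $\Omega$. ∎

**Proof of Theorem 1.** Since $\mu>0$, we have $G\le0$ near $0$, and so $G(s)\le Cs_+^p$ for all $s$. Hence
$$I(u)\ge\frac12\|u\|^2-C\int u_+^p\ge\frac12\|u\|^2-C'\|u\|^p. \tag{7}$$
If $w_+\ne0$ and $t>0$, then (1) gives
$$I(tw)=t^2\Big(\frac12\|w\|^2-\int G(w)-\mu\log t\int w_+^2\Big)-\frac{t^p}p\int w_+^p. \tag{8}$$
This tends to $-\infty$ as $t\to\infty$, so $c_M\le\sup_{t\ge0} I(tw)$. By (7), (B) and Proposition 2,
$$0<c_M<c_*,$$
and there is a sequence with $I(u_n)\to c_M$ and $I'(u_n)\to0$.

Formula (8) also shows that $t^{-1}\frac d{dt}I(tw)$ is strictly decreasing. If $w\in\mathcal N$, then $w_+\neq0$ and this function vanishes at $t=1$. So $\sup_{t\ge0}I(tw)=I(w)$, and therefore $c_M\le c_g$.

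By (7) and then (2),
$$\frac12\|u_n\|^2\le I(u_n)+C\int(u_n)_+^p\le I(u_n)+CN\Big(I(u_n)-\frac12I'(u_n)u_n\Big)\le C''(1+\|u_n\|).$$
Thus $(u_n)$ is bounded. By Lemmas 3 and 4, a subsequence converges almost everywhere to a positive solution $u$ of (P) with the stated regularity. Since $u\in\mathcal N$, identity (2) and Fatou's lemma give
$$c_M\le c_g\le I(u)=\frac1N\int u^p+\frac\mu2\int u^2\le\liminf_{n\to\infty}\Big(I(u_n)-\frac12I'(u_n)u_n\Big)=c_M.$$
Hence $I(u)=c_M=c_g$. ∎

If $z$ is any nontrivial weak solution of (P), possibly sign-changing, then $|z|\in\mathcal N$ and the energy of $z$ is $I(|z|)$. So $u$ has least energy among all nontrivial solutions.

## 4. The case $\mu<0$

The other two theorems of [5] need no bubble estimate. The ideas in this section are not new. Local minimization was used for this problem by Hajaiej, Liu, Song and Zou [8] and by He and Pan [9], and the proof of (b) is that of [5].

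**Theorem 5.** *Let $N\ge3$ and $\mu<0$.*

(a) *Problem* (P) *has a positive solution if, for some $\ell\in[0,\lambda_1)$,*
$$E:=\frac{|\mu|}2\,e^{(\ell-\lambda)/\mu}\,|\Omega|<\Big(1-\frac\ell{\lambda_1}\Big)^{N/2}c_*.$$

(b) *Put $\nu=k|\mu|$. If $\nu-\nu\log\nu+\lambda\ge\lambda_1$, then* (P) *has no positive solution in $H_0^1(\Omega)$.*

The choices $\ell=\lambda$ and $\ell=0$ give the parameter sets called $B_0$ and $C_0$ in [5]. So (a) contains [5, Theorem 1.3], while (b) is [5, Theorem 1.4].

*Proof.* (a) Put $\kappa=1-\ell/\lambda_1$. The maximum of $G(s)-\frac\ell2s^2$ is attained at $s=e^{(\ell-\lambda)/(2\mu)}$ and equals $E/|\Omega|$. Hence
$$I(u)\ge\frac\kappa2\|u\|^2-\frac1pS^{-p/2}\|u\|^p-E.$$
On the sphere $\|u\|^2=\kappa^kS^{N/2}$, the right side equals $\kappa^{N/2}c_*-E>0$. The infimum $d$ of $I$ on the corresponding closed ball is finite. It is negative, by (8) with $t$ small.

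Ekeland's variational principle [6] gives points $u_n$ of this ball such that $I(u_n)\to d$ and $I(w)\ge I(u_n)-\frac1n\|w-u_n\|$ for all $w$ in the ball. For large $n$ we have $I(u_n)<0$, so $u_n$ is an interior point and $\|I'(u_n)\|\le1/n$. Lemmas 3 and 4 now give a positive solution.

(b) Let $u$ be a positive solution and put $z=u^{p-2}$. Testing (P) with the first eigenfunction $\varphi_1>0$ gives
$$\int(z-\nu\log z+\lambda-\lambda_1)\,u\,\varphi_1=0.$$
The function $z-\nu\log z$ has its only minimum at $z=\nu$. By hypothesis, the factor in parentheses is therefore nonnegative and can vanish only where $z=\nu$. So $u$ is a positive constant, which is impossible in $H_0^1(\Omega)$. ∎
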